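# Extremal band-limited minorants of the Gaussian with spectrum in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Kelly and Madrid gave an upper bound for the integral of a minorant of a Gaussian on $\mathbb R^d$ whose Fourier transform is supported in a box. They proved that it is asymptotically sharp and asked for the exact answer. We show that the bound is attained exactly once the box is large relative to the Gaussian, with a threshold independent of the dimension. For the radial Gaussian and the cube, we show that it is attained at every scale if and only if $d\le 11$. For $d\le11$ we deduce extremal minorants of other radial functions and sharp lower Hilbert-type inequalities.

## 1. Introduction

For $\lambda,a\in(0,\infty)^d$ let $G_\lambda(x)=\exp(-\pi\sum_j\lambda_jx_j^2)$ and $Q(a)=\prod_j[-a_j,a_j]$. We use the convention $\hat F(\xi)=\int F(x)e^{-2\pi i x\cdot\xi}dx$ and study

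$$\beta(\lambda,a)=\sup\Big\{\int_{\mathbb R^d}F:\ F\in L^1(\mathbb R^d),\ F\le G_\lambda,\ \operatorname{supp}\hat F\subset Q(a)\Big\}.$$

Put

$$\gamma_j=\frac{a_j^2}{\lambda_j},\qquad \gamma=\min_j\gamma_j,\qquad \vartheta(u)=\sum_{k\in\mathbb Z}(-1)^ke^{-\pi uk^2},\qquad \beta^*(\lambda,a)=\prod_{j=1}^d\lambda_j^{-1/2}\vartheta(\gamma_j).$$

### Previous results

Carneiro, Littmann and Vaaler [CLV, Theorem 2] proved that $\beta=\beta^*$ when $d=1$, with a unique extremal function. Carneiro and Littmann [CL] solved the analogous problem in all dimensions for spectrum in a Euclidean ball.

For boxes, Gonçalves, Kelly and Madrid [GKM] solved the majorant problem by a tensor product. For minorants they proved [GKM, Theorem 2] that

$$\beta\le\beta^*\ \text{ always},\qquad\qquad \beta\ge\frac{\beta^*}{1+5de^{-\pi\gamma}}\ \text{ if }\gamma\ge\gamma_0(d),\tag{1.1}$$

and they posed the problem of determining $\beta$. To my knowledge, (1.1) has not been improved, and $\beta$ was not known in any case with $d\ge2$. Their minorant is still the one used for comparison in the recent work [GFL].

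### New results

The first theorem removes both the error term in (1.1) and the dependence of the threshold on $d$.

**Theorem 1.** *We have $\beta(\lambda,a)=\beta^*(\lambda,a)$ in each of the following cases:*

*(a) $\gamma\ge1000$, with $d$ arbitrary;*

*(b) $\gamma\ge1$ and $14(d-1)\gamma^{3/2}e^{-\pi\gamma}\le1$.*

The constant $1000$ is not optimized. Part (b) covers, for example, $\gamma\ge1$ when $d=2$, and $\gamma\ge2$ when $d\le14$.

The second theorem treats radial Gaussians and cubes at all scales.

**Theorem 2.** *Suppose that $\gamma_1=\dots=\gamma_d=\gamma$.*

*(a) If $d\le11$, then $\beta=\beta^*$ for every $\gamma>0$.*

*(b) There is an absolute constant $\gamma_->0$ such that $\beta<\beta^*$ whenever $d\ge12$ and $\gamma<\gamma_-$.*

Some hypothesis is needed even in the plane.

**Theorem 3.** *For every $d\ge2$ there are $\lambda,a$ with $\beta(\lambda,a)<\beta^*(\lambda,a)$.*

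We do not determine $\beta$ in the cases where $\beta<\beta^*$. In Theorems 1 and 2(a) the extremal functions are explicit. For example, let $l$ be the minorant of $e^{-sx^2}$ from [CLV], and let

$$k(x)=\frac{\cos^2\pi x}{\pi^2(x^2-\frac14)}\sum_{n\in\mathbb Z+1/2}(2sn^2-1)e^{-sn^2}.$$

Then for every $s>0$ the function $l(x_1)l(x_2)-k(x_1)k(x_2)$ is an extremal minorant of $e^{-s|x|^2}$ with spectrum in $[-1,1]^2$.

**Corollary 4.** *Let $d\le11$, let $\nu$ be a positive measure on $(0,\infty)$, and suppose that $W(x)=\int e^{-\pi u|x|^2}d\nu(u)$ is finite for $x\ne0$.*

*(a) If $W\in L^1(\mathbb R^d)$, the largest integral of an integrable minorant of $W$ with spectrum in $[-\delta,\delta]^d$ is $\delta^{-d}\sum_{n\in(\mathbb Z+1/2)^d}W(n/\delta)$.*

*(b) Suppose that $C_W=\int(1-\vartheta(u)^d)\,d\nu(u)<\infty$. For any finitely many $w_m\in\mathbb C$ and $\xi_m\in\mathbb R^d$ with $\|\xi_m-\xi_n\|_\infty\ge1$ for $m\neq n$,*

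$$\sum_{m\ne n}w_m\overline{w_n}\,W(\xi_m-\xi_n)\ge-C_W\sum_m|w_m|^2,$$

*and the constant $C_W$ is best possible.*

For $W(x)=|x|^{-\alpha}$ with $\alpha>d$, the constant is $C_W=-\sum_{n\in\mathbb Z^d\setminus\{0\}}(-1)^{n_1+\dots+n_d}|n|^{-\alpha}$. In the corresponding inequality of [GKM], only the upper constant was shown to be sharp.

### Sources of the method

Formula (2.2) below has the shape of Selberg's construction, which [GKM] uses. The new point is to build it from a positive interpolant at the half-integers instead of a majorant. Interpolation through Laplace transforms of reciprocals of entire functions with real zeros comes from Holt–Vaaler [HV] and Carneiro–Littmann [CL]. We use it in probabilistic language. Section 6 is a quantitative relative of the rigidity theorem for minorants of a box in [CEGK].

## 2. Preliminaries

Let $\mathbb H=\mathbb Z+\frac12$. By rescaling we may assume that $Q(a)=[-1,1]^d$ and that the Gaussian is $\exp(-\sum s_jx_j^2)$, where $s_j=\pi/\gamma_j$. We may also multiply it by any positive constant.

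From now on, *band-limited* means that the spectrum lies in $[-1,1]^d$. For integrable band-limited $F$, Poisson summation gives

$$\int_{\mathbb R^d} F=\sum_{n\in\mathbb H^d}F(n).\tag{2.1}$$

The supremum defining $\beta$ is attained, by normal families and Fatou's lemma. Both facts are in [CEGK, §3]. The sum of the Gaussian over $\mathbb H^d$ is $\beta^*$. Hence **$\beta=\beta^*$ if and only if some integrable band-limited minorant agrees with the Gaussian on $\mathbb H^d$.**

Write the Gaussian as $\prod_j g_j(x_j)$. Suppose that $p_j,h_j$ are real, integrable and band-limited on $\mathbb R$, that $p_j>0$, and that $p_j=g_j$ and $h_j=0$ on $\mathbb H$. Then

$$F(x)=\prod_{j}p_j(x_j)-\sum_jh_j(x_j)\prod_{i\ne j}p_i(x_i)\tag{2.2}$$

is integrable, band-limited, and agrees with the Gaussian on $\mathbb H^d$. Put $\alpha_j=h_j/p_j$ and $\psi_j=\log(p_j/g_j)$, both evaluated at $x_j$. Then $F$ is a minorant exactly when

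$$1-\sum_j\alpha_j\le\exp\Big(-\sum_j\psi_j\Big)\tag{2.3}$$

at every point. In particular, (2.3) holds wherever $\psi_j\le\alpha_j$ for all $j$.

## 3. The basic construction

Fix $s>0$. We use the variable $\sigma=x^2-\frac14$ and put

$$g=e^{-s\sigma},\qquad A(\sigma)=\frac{\cos^2\pi x}{\pi^2\sigma^2}=\prod_{k\ge1}\Big(1-\frac{\sigma}{k(k+1)}\Big)^2 .$$

Let $E_k,E_k'$ be independent exponential random variables of mean $1$, and let $Y=\sum_{k\ge1}\frac{E_k+E_k'}{k(k+1)}$. Then

$$\mathbb EY=2,\qquad \mathbb Ee^{\sigma Y}=1/A(\sigma)\quad(\operatorname{Re}\sigma<2).$$

Set $Z=(s-Y)_+$ and define the following functions of $s$:

$$M=\mathbb EZ,\qquad N=\mathbb E(Y-s)_+=M-s+2,\qquad \theta=\mathbb P(Y<s)=M',\qquad m=M/\theta .$$

Here $\theta>0$ and $0\le N\le2$. The function $N$ is nonincreasing, while $\theta$ and $s-m=\mathbb E[Y\mid Y<s]$ are nondecreasing.

For $\sigma<0$, the partial fraction expansion of $\pi^2/\cos^2\pi x$ gives

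$$\int_0^\infty M(s)e^{\sigma s}ds=\frac1{\sigma^2A(\sigma)}=\sum_{k\ge0}\Big(\frac{(2k+1)^2}{(k(k+1)-\sigma)^2}-\frac2{k(k+1)-\sigma}\Big).$$

Inverting the Laplace transform, we obtain

$$M(s)=\sum_{k\ge0}\big((2k+1)^2s-2\big)e^{-k(k+1)s}.\tag{3.1}$$

This equals $-e^{s/4}(1+2s\partial_s)\sum_{n\in\mathbb H}e^{-sn^2}$. By Poisson summation, therefore,

$$M(s)=4\pi^{5/2}s^{-3/2}e^{s/4-\pi^2/s}S(s),\qquad S(s)=\sum_{k\ge1}(-1)^{k-1}k^2e^{-\pi^2(k^2-1)/s}.\tag{3.2}$$

For $0<s\le\pi$, the alternating series test gives $\frac12\le S\le1$ and $S'\le0$.

Now define

$$p(x)=g+A(\sigma)\,\mathbb E\big(1-e^{-\sigma Z}\big),\qquad h(x)=M\sigma A(\sigma).\tag{3.3}$$

These are entire functions of $x$, and $p=g$, $h=0$ on $\mathbb H$. For $\operatorname{Re}\sigma<2$ we have $g=A\,\mathbb Ee^{\sigma(Y-s)}$, and hence

$$p=A(\sigma)\,\mathbb Ee^{\sigma(Y-s)_+}.\tag{3.4}$$

Using (3.3) for $\operatorname{Re}\sigma\ge0$ and (3.4) for $\operatorname{Re}\sigma\le0$, we see that $|p|\le1+2|A|$ on $\mathbb C$ and that $p>0$ on $\mathbb R$. Thus $p$ and $h$ have exponential type at most $2\pi$. They are integrable by (3.3), so they are band-limited by the Paley–Wiener theorem.

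We also record that

$$g-(p-h)=A\,\mathbb E\big(e^{-\sigma Z}-1+\sigma Z\big)=\frac{\cos^2\pi x}{\pi^2}\int_0^sM(s-v)e^{-\sigma v}dv\ge0.\tag{3.5}$$

So $l=e^{-s/4}(p-h)$ is the one-dimensional extremal minorant of $e^{-sx^2}$.

Put $\alpha=h/p$ and $\psi=\log(p/g)$.

**Lemma 5.** *For $-\frac14\le\sigma<2$ we have $\psi\le\alpha$ and $\alpha\ge-b(s)$, where*

$$b(s)=\tfrac14Me^{N/4}\le \frac{M}{4-N}.$$

*Proof.* Let $\tilde{\mathbb E}$ denote expectation for the probability measure with density proportional to $e^{\sigma(Y-s)_+}$. By (3.4), $g/p=\tilde{\mathbb E}e^{-\sigma Z}$. Since $(Y-s)_+=0$ whenever $Z\ne0$, we also have

$$\alpha=\frac{\sigma M}{\mathbb Ee^{\sigma(Y-s)_+}}=\sigma\,\tilde{\mathbb E}Z.$$

Jensen's inequality now gives $e^{-\psi}\ge e^{-\alpha}$. For $-\frac14\le\sigma\le0$ it also gives $\mathbb Ee^{\sigma(Y-s)_+}\ge e^{-N/4}\ge1-N/4$, which proves the remaining claims. ∎

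For $\sigma\ge2$ the inequality $\psi\le\alpha$ can fail, but a weaker one suffices. Given $B_0\ge0$, call $s$ *$B_0$-good* if

$$(1+B)p-h\le e^Bg\tag{3.6}$$

for all $\sigma\ge2$ and all $B\le B_0$.

**Lemma 6.** *Suppose that $B_0\ge(d-1)\max_jb(s_j)$ and that every $s_j$ is $B_0$-good. Then (2.2), formed from the functions (3.3), is a minorant. Hence $\beta=\beta^*$.*

*Proof.* Fix $x$ and let $I=\{j:\sigma_j\ge2\}$. If $I$ is empty, Lemma 5 gives (2.3). Otherwise $B:=-\sum_{j\notin I}\alpha_j\le B_0$.

For $u\ge0$ put

$$\Gamma(u)=\max_{B'\le B_0}\big(1+B'-e^{B'-u}\big)=\begin{cases}u,&u\le B_0,\\ 1+B_0-e^{B_0-u},&u\ge B_0.\end{cases}$$

This function is concave and vanishes at $0$, so it is subadditive. For $j\in I$ we have $\psi_j\ge0$ by (3.3), and $\alpha_j\ge\Gamma(\psi_j)$ by (3.6). With $\Psi=\sum_{j\in I}\psi_j$, it follows that

$$\sum_{j\in I}\alpha_j\ge\Gamma(\Psi)\ge1+B-e^{B-\Psi}.$$

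Thus $1-\sum_j\alpha_j\le e^{B-\Psi}$. By Lemma 5, $B\le-\sum_{j\notin I}\psi_j$, and (2.3) follows. ∎

**Lemma 7.** *Let $\sigma\ge2$, and put*

$$K=A(\sigma)\,\theta\, e^{(s-m)\sigma},\qquad \rho=(1+B-\sigma m)e^{\sigma m-B}.$$

*Then (3.6) holds if $\sigma m\ge2B$, or if $K\le1$, or if $K\rho\le1$.*

*Proof.* If $B\le0$, add the inequalities $(1+B)(p-g)\le p-g\le h$ and $(1+B)g\le e^Bg$.

Now let $B>0$ and $y=\sigma m$. Jensen's inequality, conditionally on $Y<s$, gives $p-g\le A\theta(1-e^{-y})$. Also $h=A\theta y$. So it suffices to prove

$$Ke^y\big[(1+B)(1-e^{-y})-y\big]\le e^B-1-B.$$

If $y\ge2B$, the bracket is nonpositive, because $1-e^{-y}\le y/(1+y/2)$. In general $\rho\le1$, and the left side equals

$$K\big[\rho e^B-(1+B)\big]\le K\rho\,(e^B-1-B).$$

This covers the other two cases. ∎

## 4. Proofs of Theorems 1(b) and 2(a)

### Proof of Theorem 1(b)

Consider one coordinate, and write its parameter as $s=\pi/\gamma$ with $\gamma\ge1$. By (3.2),

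$$M\le4\pi\gamma^{3/2}e^{s/4-\pi\gamma},\qquad \frac1m=\frac{M'}M\le\gamma^2-\frac3{2s}+\frac14\le\gamma^2 .$$

In particular $M\le M(\pi)<1.2$. Since $N=M-s+2$,

$$b(s)\le\pi e^{0.8}\gamma^{3/2}e^{-\pi\gamma}\le7\gamma^{3/2}e^{-\pi\gamma}.$$

The right side decreases for $\gamma\ge1$. By Lemma 6, it is therefore enough to show that $s$ is $\frac12$-good.

If $\sigma\ge\gamma^2$, then $\sigma m\ge1\ge2B$, and Lemma 7 applies.

If $2\le\sigma\le\gamma^2$, then $\gamma\ge\sqrt2$. The bounds $A\le(\pi\sigma)^{-2}$ and $\theta\le\gamma^2M$ give

$$K\le\frac{4\gamma^{7/2}}{\pi\sigma^2}\exp\Big(\frac s4-\pi\gamma+(s-\gamma^{-2})\sigma\Big).$$

The right side is log-convex in $\sigma$. Its values at $\sigma=2$ and $\sigma=\gamma^2$ are

$$\frac{\gamma^{7/2}}\pi\exp\Big(\frac{9\pi}{4\gamma}-\pi\gamma-\frac2{\gamma^2}\Big)\qquad\text{and}\qquad\frac4{\pi\sqrt\gamma}\exp\Big(\frac\pi{4\gamma}-1\Big).$$

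Both decrease for $\gamma\ge\sqrt2$, and both equal $0.68\ldots$ at $\gamma=\sqrt2$. So $K\le1$, and Lemma 7 applies again. ∎

### Proof of Theorem 2(a)

By Lemmas 5 and 6, it suffices to show that every $s>0$ is $B_0$-good for

$$B_0=\frac{10M}{4-N}.$$

**Step 1: a bound for $A$.** We claim that

$$A(\sigma)\le e^{1.3\sigma-8.7}\qquad(\sigma\ge2).\tag{4.1}$$

For $\sigma\ge6$ this follows from $A\le(\pi\sigma)^{-2}$. On $(2,6)$ put $\varphi=\log A-1.3\sigma$. The product formula gives $\varphi''\le-2(\sigma-2)^{-2}\le-\frac18$. The point $\sigma=\frac{11}4$ corresponds to $x=\sqrt3$, and $\cos(\pi\sqrt3)=0.6661309\ldots$. We find

$$\varphi(\tfrac{11}4)=-8.70019\ldots,\qquad \varphi'(\tfrac{11}4)=0.0035\ldots$$

Hence $\varphi\le\varphi(\frac{11}4)+4\varphi'(\frac{11}4)^2<-8.7$, which proves (4.1).

**Step 2: the range $s\le2$.** The series (3.1) gives

$$\theta(1.5)<0.31,\quad\theta(1.8)<0.48,\quad\theta(2)<0.58,$$
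$$N(1.5)<0.6,\quad N(1.8)<0.4,\quad M(2)>0.29 .$$

By monotonicity, $s-m\le2-m(2)<1.5$. For $\sigma\le3.3$, (4.1) then gives $K\le0.58\,e^{2.8\sigma-8.7}<1$.

Considering the intervals $(0,1.5]$, $[1.5,1.8]$ and $[1.8,2]$ separately, we also get $20\theta\le3.3(4-N)$. Hence $2B_0\le3.3m\le\sigma m$ for $\sigma\ge3.3$. In both ranges of $\sigma$, Lemma 7 applies.

**Step 3: the range $s\ge2$.** We show that $K\rho\le1$. We may assume $K\rho>0$. Put

$$\mu=s+1.3,\qquad r=M/\mu\in(0,1),\qquad \eta=1-\theta,\qquad c=\theta(1+B)/M.$$

By (4.1) and the identity $\max_\sigma(c-\sigma)e^{\mu\sigma}=e^{\mu c-1}/\mu$,

$$K\rho=Ae^{s\sigma-B}M(c-\sigma)\le r\exp\Big(\frac\theta r-9.7+\frac{B(\theta\mu-M)}M\Big).$$

Now $\theta\mu-M=3.3-\eta\mu-N$, and this is nonnegative because $M\le\theta s$. Also $(z-N)/(4-N)\le z/4$ for $z\le4$. Therefore

$$\frac{B(\theta\mu-M)}{M}\le\frac{10(3.3-\eta\mu-N)}{4-N}\le8.25-2.5\,\eta\mu .$$

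It follows that $K\rho\le1$ as soon as

$$1-\eta(1+2.5M)\le r(1.45-\log r).\tag{4.2}$$

Dropping the positive terms with $k\ge2$ from the series for $M$ and for $\eta=1-M'$, we have

$$M\ge M_1:=s-2+(9s-2)e^{-2s},\qquad \eta\ge\eta_1:=(18s-13)e^{-2s}=1-M_1'.$$

The right side of (4.2) increases with $r\in(0,1)$. So it suffices to prove $U\le V$ on $[2,\infty)$, where

$$U=1-\eta_1(1+2.5M_1),\qquad V=\frac{M_1}{\mu}\Big(1.45-\log\frac{M_1}\mu\Big).$$

Both functions increase on $[2,\infty)$. To see this, note that $M_1''=(36s-44)e^{-2s}\ge\eta_1>0$ there.

- The function $\mu M_1'-M_1$ is increasing and is positive at $2$. So $M_1/\mu$ increases, and hence so does $V$.
- We have $(M_1+\eta_1)'=1-(54s-57)e^{-2s}>0$, so $M_1+\eta_1\ge39e^{-4}>0.6$. Hence $U'\ge\eta_1\big(2.5(M_1+\eta_1)-1.5\big)>0$.

In the following table $U$ is rounded up and $V$ is rounded down.

| $s$ | 2 | 2.2 | 2.45 | 2.7 | 2.9 | 3.1 | 3.3 |
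|---|---|---|---|---|---|---|---|
| $U$ | | .332 | .422 | .518 | .593 | .663 | .726 |
| $V$ | .343 | .427 | .524 | .612 | .674 | .730 | .780 |

| $s$ | 3.45 | 3.6 | 3.75 | 3.9 | 4.1 | 4.4 | 5 |
|---|---|---|---|---|---|---|---|
| $U$ | .768 | .805 | .837 | .865 | .896 | .931 | .971 |
| $V$ | .814 | .846 | .874 | .901 | .933 | .976 | 1.044 |

Each value of $U$ is less than the value of $V$ at the preceding point. Thus $U<V$ on $[2,5]$. For $s\ge5$ we have $U<1<V$. This proves (4.2), and with it Theorem 2(a). ∎

## 5. A dimension-free construction: proof of Theorem 1(a)

Work in one coordinate, with $s=\pi/\gamma$ and $\gamma\ge1000$. Put

$$t=x^2,\qquad G=e^{-st},\qquad D=G-l,$$

where $l$ is defined after (3.5). We will construct an integrable band-limited $q>0$, equal to $G$ on $\mathbb H$, such that

$$\Delta:=q\log(q/G)-q+G\le D.\tag{5.1}$$

Inequality (5.1) says that $\log(q/G)\le(q-l)/q$. So if we use the pair $(q,\,q-l)$ as $(p_j,h_j)$ in (2.2), then $\psi_j\le\alpha_j$ everywhere, and (2.3) holds in every dimension.

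**A lower bound for $D$.** By (3.5) and (3.2), and since $s\le\pi/1000$,

$$D\ge e^2\cos^2(\pi x)\int_0^s\exp\Big(-\frac{\pi^2}{s-v}-tv\Big)dv.$$

If $0\le v\le1/(t+\gamma^2)$, then $v\le s/2$, and

$$\frac{\pi^2}{s-v}+tv\le\pi\gamma+2\gamma^2v+tv\le\pi\gamma+2.$$

Hence

$$D\ge D_0:=\frac{e^{-\pi\gamma}\cos^2\pi x}{t+\gamma^2}.\tag{5.2}$$

**Definition of $q$.** Let $t_k=(k+\frac12)^2$, and let $J$ be the even integer in $[6\log\gamma,\,6\log\gamma+2)$. Then $t_J\le\gamma^2/100$. Put

$$R(t)=\frac{(1-t/\gamma^2)^J}{\prod_{k=0}^J(1-t/t_k)},\qquad \Omega(t)=\cos^2(\pi\sqrt t)\,R(t)=\prod_i\Big(1-\frac t{z_i}\Big).$$

The function $\Omega$ is entire. Its zeros $z_i$ are positive and include every $t_k$. Let $T=\sum_iE_i/z_i$, with independent exponential variables $E_i$ of mean $1$. Then $\mathbb Ee^{tT}=1/\Omega(t)$ for $\operatorname{Re}t\le0$. Define the entire function

$$q(x)=e^{-st}-\Omega(t)\,\mathbb E\big[e^{-t(s-T)};\,T<s\big].$$

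For $\operatorname{Re}t\le0$ this equals $\Omega(t)\,\mathbb E[e^{t(T-s)};T\ge s]$. So $|q|\le1+|\Omega|$ on $\mathbb C$, and $q$ has exponential type at most $2\pi$ in $x$. On the real line $q=O(x^{-2})$. Hence $q$ is integrable and band-limited. Clearly $q=G$ on $\mathbb H$.

**An estimate for $q-G$.** Let $\kappa$ be the density of $T$. Comparing Laplace transforms shows that $\Omega(-\gamma^2)e^{-\gamma^2u}\kappa(u)$ is the density of $\sum_iE_i/(z_i+\gamma^2)$. One summand has rate $\gamma^2+\frac14$, so this density is at most $\gamma^2+\frac14$. Thus for $t\ge0$,

$$\mathbb E\big[e^{-t(s-T)};\,T<s\big]\le\frac{(\gamma^2+\frac14)\,e^{\pi\gamma}}{\Omega(-\gamma^2)\,(t+\gamma^2)}.$$

Since $\Omega(-\gamma^2)\ge\frac14e^{2\pi\gamma}R(-\gamma^2)$, we obtain for real $x\notin\mathbb H$

$$|q-G|\le5\gamma^2wD_0,\qquad w:=\frac{|R(t)|}{R(-\gamma^2)}=\Big|\frac{t-\gamma^2}{2\gamma^2}\Big|^J\prod_{k=0}^J\frac{\gamma^2+t_k}{|t-t_k|}.\tag{5.3}$$

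On $\mathbb H$ there is nothing to prove. Elsewhere we use two elementary bounds, valid when $q>0$:

$$\Delta\le(q-G)\log(q/G),\qquad \Delta\le(q-G)^2/G .$$

**The range $t\ge\gamma^2/2$.** Here $R(t)\le0$ because $J$ is even, so $q\ge G>0$. Also $|t-\gamma^2|\le t$ and $(\gamma^2+t_k)/(t-t_k)\le1.1\gamma^2/t$. Therefore

$$w\le(0.55)^J\cdot\frac{1.1\gamma^2}t\le\frac{1.1\,\gamma^{-3/2}}t.$$

By (5.3),

$$st\,(q-G)\le5.5\pi\gamma^{-1/2}D_0\le D_0.$$

In particular $q\le G+D_0<1$, so $\log(q/G)\le st$. Hence $\Delta\le st\,(q-G)\le D_0$.

**The range $0\le t\le\gamma^2/2$.** Here $G\ge e^{-\pi\gamma/2}>D_0$. The points $t_k$ are at least $2$ apart, so at most one factor $|t-t_k|$ is less than $1$. Also $|\cos\pi x|\le2\pi|t-t_k|$ for every $k$. Thus $w|\cos\pi x|\le4\pi\gamma^{2J+2}$, and (5.3) gives

$$\frac{(q-G)^2}{D_0}\le25\gamma^4w^2D_0\le4000\,\gamma^{4J+6}e^{-\pi\gamma}\le e^{-\pi\gamma/2}\le G.$$

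The third inequality holds because $\log4000+(24\log\gamma+14)\log\gamma\le\pi\gamma/2$ for $\gamma\ge1000$. So $(q-G)^2\le D_0G<G^2$. This gives $q>0$ and $\Delta\le D_0$.

With (5.2), this proves (5.1) and Theorem 1(a). ∎

## 6. When the bound is not attained

Let $PW_d$ be the space of real band-limited functions in $L^2(\mathbb R^d)$. It contains the real integrable band-limited functions. It is closed under differentiation, and fixing one coordinate maps it into $PW_{d-1}$. We use three facts.

**(F1)** Bernstein's inequality: $\|\partial_jf\|_\infty\le2\pi\|f\|_\infty$.

**(F2)** For $f\in PW_1$ we have the interpolation formula [V, Theorem 9]

$$f(x)=\frac{\cos^2\pi x}{\pi^2}\sum_{n\in\mathbb H}\Big(\frac{f(n)}{(x-n)^2}+\frac{f'(n)}{x-n}\Big).$$

**(F3)** For each $R>0$ there is $C=C(d,R)$ with $\|f\|_\infty\le C\sup_{|x|\ge R}|f(x)|$ for all $f\in PW_d$.

If (F3) failed, the bound $|f(z)|\le\|f\|_\infty e^{2\pi\sum|\operatorname{Im}z_j|}$ and normal families would give a nonzero entire function vanishing at all real $x$ with $|x|\ge R$. This is impossible.

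Write $\sigma_j=x_j^2-\frac14$. For $\mathbf s=(s_1,\dots,s_d)$, let $\mathcal E(\mathbf s)$ be the set of $f\in PW_d$ that are even in each variable and satisfy

$$f\le\exp\Big(-\sum_js_j\sigma_j\Big),\quad\text{with equality on }\mathbb H^d.$$

If $\beta=\beta^*$, averaging an extremal function over sign changes shows that $\mathcal E(\mathbf s)\neq\emptyset$. Setting $x_d=\frac12$ maps $\mathcal E(s_1,\dots,s_d)$ into $\mathcal E(s_1,\dots,s_{d-1})$. So it suffices to find empty classes with $d=12$ for Theorem 2(b), and with $d=2$ for Theorem 3.

A polynomial is *multi-affine* if it has degree at most one in each variable. In this section, all constants and the meaning of "large" depend only on $d$.

**Lemma 8.** *Let $s$ be large, $\mathbf s\in[s,15s]^d$ and $f\in\mathcal E(\mathbf s)$. Then $\|f\|_\infty\le Cs$. Moreover, there is a multi-affine polynomial $P$ with coefficients $O(s)$ such that*

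$$\Big|f(x)-P(\sigma)\prod_jA(\sigma_j)\Big|\le Cse^{-3s/8}\ \text{ on }\mathbb R^d,\qquad P(0)=1,\qquad\partial_jP(0)=2-s_j,\tag{6.1}$$

$$\partial_i\partial_jP\le C/s\ \text{ on }[-\tfrac14,\tfrac{15}4]^d\qquad(i\ne j).\tag{6.2}$$

*If $f$ is invariant under permutations of the variables, so is $P$.*

*Proof.* We use induction on $d$, starting from the trivial case $d=0$, $f=1$. Let $L=\|f\|_\infty$. On $\mathbb H^d$ the gradient of $f$ equals that of the Gaussian. So $\partial_jf(\frac12,\dots,\frac12)=-s_j$, and (F1) gives $s\le2\pi L$.

*Step 1: the data at $|n|\ge\frac32$ are small.* Let $n\in\mathbb H$ with $|n|\ge\frac32$, and put $\delta_n=e^{-s|n|(|n|-1)/2}\le\frac12$. The function $e^{s_1(n^2-1/4)}f(n,\cdot)$ lies in $\mathcal E(s_2,\dots,s_d)$. By induction,

$$|f(n,x')|\le CL\delta_n^2\qquad(x'\in\mathbb R^{d-1}).$$

If $|x'|^2\ge4d$, or if $d=1$, then $\sum_{j\ge2}s_j\sigma_j\ge0$, so $f(n\pm\delta_n,x')\le\delta_n^2$. Taylor's formula and (F1) then give

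$$\pm\delta_n\partial_1f(n,x')\le f(n\pm\delta_n,x')-f(n,x')+2\pi^2L\delta_n^2\le CL\delta_n^2.$$

By (F3), it follows that $|\partial_1f(n,x')|\le CL\delta_n$ for all $x'$.

*Step 2: definition of $P$.* Let $\Pi_j$ be the operator that keeps only the terms $n=\pm\frac12$ of (F2) in the variable $x_j$. By (F1) it is bounded on $PW_d$ in the supremum norm. On an even function $u$ of one variable it acts by

$$\Pi u=A(\sigma)\big(u(\tfrac12)(1+2\sigma)+u'(\tfrac12)\sigma\big).$$

Define $P$ by $\Pi_1\cdots\Pi_df=P(\sigma)\prod_jA(\sigma_j)$. Then $P$ is multi-affine, has coefficients $O(L)$, and has the constant and linear terms stated in (6.1). It is symmetric if $f$ is.

Step 1 applies in each variable and gives $\|f-\Pi_jf\|_\infty\le CLe^{-3s/8}$. By telescoping,

$$\Big\|f-P\prod_jA(\sigma_j)\Big\|_\infty\le CLe^{-3s/8}.\tag{6.3}$$

*Step 3: $L=O(s)$.* Otherwise there is a sequence along which $s\to\infty$, $L/s\to\infty$, $\mathbf s/s\to c$ and $P/L\to P_\infty$. By (6.3), $P_\infty\ne0$. It has no constant or linear terms. Again by (6.3), $P_\infty(\sigma)\le0$ whenever $\sigma\in(-\frac14,2)^d$ and $c\cdot\sigma>0$.

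Let $P_*$ be the lowest nonzero homogeneous part of $P_\infty$, of degree $k\ge2$. Then $P_*\le0$ on the half-space $c\cdot\sigma>0$. If $k$ is even, $P_*\le0$ on $\mathbb R^d$. If $k$ is odd, $(c\cdot\sigma)P_*\le0$ on $\mathbb R^d$. In either case, each monomial of this nonpositive polynomial has degree exactly one in some variable, so its integral over $[-1,1]^d$ is zero. This forces $P_*=0$, a contradiction. Hence $L=O(s)$, and (6.1) follows.

*Step 4: proof of (6.2).* Take $x_i=x_j=\lceil s\rceil$, and take all other coordinates in $\{0,2\}$. Put $\tau=\lceil s\rceil^2-\frac14$. At this point $f\le e^{-s}$ and $\prod_kA(\sigma_k)\ge\tau^{-4}/C$. So (6.1) gives

$$P(\sigma)\le C\tau^4se^{-3s/8}\le1.$$

On the other hand $P(\sigma)=\tau^2\partial_i\partial_jP+O(s\tau)$, so $\partial_i\partial_jP\le C/s$ there. The polynomial $\partial_i\partial_jP$ is multi-affine and independent of $\sigma_i,\sigma_j$. We have bounded it at all vertices of $[-\frac14,\frac{15}4]^d$, and so on the whole box. ∎

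### Proof of Theorem 2(b)

Let $d=12$, and suppose that $f\in\mathcal E(s,\dots,s)$ with $s$ large. By averaging we may assume that $f$ is symmetric. Consider the point

$$x^*=(\sqrt3,0,\dots,0),\qquad \sigma^*=(\tfrac{11}4,-\tfrac14,\dots,-\tfrac14).$$

Since $\sum_j\sigma_j^*=0$, we have $f(x^*)\le1$.

A symmetric multi-affine polynomial satisfies $\partial_1P-\partial_jP=(\sigma_j-\sigma_1)\partial_1\partial_jP$. By (6.2), for $0\le u\le1$,

$$\frac d{du}P(u\sigma^*)=\frac14\sum_{j=2}^{12}(\partial_1P-\partial_jP)(u\sigma^*)=-\frac{3u}4\sum_{j=2}^{12}\partial_1\partial_jP(u\sigma^*)\ge-\frac Cs .$$

Thus $P(\sigma^*)\ge1-C/s$, and (6.1) gives

$$1\ge f(x^*)\ge A(\tfrac{11}4)A(-\tfrac14)^{11}-\frac Cs=\Big[\Big(\frac4\pi\Big)^{12}\frac{\cos(\pi\sqrt3)}{11}\Big]^2-\frac Cs .$$

Since $(4/\pi)^{12}>18$ and $\cos(\pi\sqrt3)>0.66$, the bracket exceeds $1.08$. This is a contradiction for all large $s$. ∎

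### Proof of Theorem 3

Let $d=2$, $s_1=s$ and $s_2=15s-28$, and suppose that $f\in\mathcal E(s_1,s_2)$ with $s$ large. At $x=(2,0)$ we have $\sigma=(\frac{15}4,-\frac14)$ and $s_1\sigma_1+s_2\sigma_2=7$. The linear part of $P$ vanishes at this point. So by (6.2),

$$P(\sigma)=1-\tfrac{15}{16}\partial_1\partial_2P\ge1-C/s.$$

Therefore

$$e^{-7}\ge f(2,0)\ge\Big(\frac{16}{15\pi^2}\Big)^2-\frac Cs>0.01-\frac Cs,$$

which is false for large $s$. ∎

## 7. Proof of Corollary 4

(a) Let $F_u$ be the extremal minorant of $e^{-\pi u|x|^2}$ with spectrum in $[-\delta,\delta]^d$, obtained from (2.2) and (3.3) by rescaling. It is jointly continuous in $(u,x)$. Since $\int F_u>0$, we have $\|F_u\|_1\le2u^{-d/2}$. Also $\|F_u\|_\infty\le(2\delta)^d\|F_u\|_1$.

As $\int u^{-d/2}d\nu=\int W<\infty$, the integral $F=\int F_u\,d\nu(u)$ converges both in $L^1$ and uniformly. It is a minorant of $W$ with spectrum in $[-\delta,\delta]^d$, and it agrees with $W$ on $\delta^{-1}\mathbb H^d$. The rescaled form of (2.1) gives its integral and shows that no minorant has a larger one.

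(b) Take $\delta=1$ and put $D_u=u^{-d/2}\big(e^{-\pi|x|^2/u}-F_{1/u}\big)\ge0$. Then $\hat D_u(0)=1-\vartheta(u)^d$, and $\hat D_u(\xi)=e^{-\pi u|\xi|^2}$ for $\|\xi\|_\infty\ge1$. Since $\hat D_u$ is positive definite,

$$\sum_{m\ne n}w_m\overline{w_n}\,e^{-\pi u|\xi_m-\xi_n|^2}\ge-\big(1-\vartheta(u)^d\big)\sum_m|w_m|^2.$$

Integrating against $\nu$ proves the inequality.

For sharpness, take the points $n\in\{1,\dots,L\}^d$ with weights $(-1)^{n_1+\dots+n_d}$. The quadratic form divided by $\sum|w_n|^2$ equals $-\int(1-\vartheta_L(u)^d)\,d\nu(u)$, where

$$\vartheta_L(u)=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)(-1)^ke^{-\pi uk^2}.$$

We have $\vartheta_L\ge0$ by positive definiteness of the Gaussian, and $\vartheta_L\le1$ by the alternating series test. Also $\vartheta_L\to\vartheta$ pointwise as $L\to\infty$. By Fatou's lemma, no constant smaller than $C_W$ is admissible. ∎
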